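# Infinite correlation length in the incommensurate Frenkel-Kontorova chain at every nonzero Planck constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the quantum Frenkel-Kontorova chain at irrational density. Monte Carlo simulations have indicated a pinned instanton glass at small effective Planck constant $\hbar$, whose spatial correlation length diverges at a critical value $\hbar_c\approx2$. We prove that in the thermodynamic limit this length is infinite for every $\hbar>0$, every substrate amplitude and every irrational density. For the golden mean, the averaged equal-time correlator summed over distances larger than $R$ is at least $e^{-C\sqrt R}$. For every irrational density, any bound on the correlator of the form $An^{-\alpha}$ with $\alpha>3$ fails at a positive fraction of sites. Moreover, either the displacement variance diverges or all gaps of the hull function close. The proof is nonperturbative and uses a cluster representation of the Feynman paths of two replicas.

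## I. INTRODUCTION

The Frenkel-Kontorova (FK) chain [1] is the simplest model of an elastic medium on a periodic substrate. Its classical ground states were described by Aubry [2]. When the mean spacing is incommensurate with the substrate and the substrate amplitude $K$ exceeds a critical value, the chain is pinned. The hull function, which gives the particle positions, then has jumps, and local disturbances die out exponentially along the chain.

Numerical work on the quantum chain began with Borgonovi, Guarneri and Shepelyansky [3]. Zhirov, Casati and Shepelyansky [4] later simulated up to 233 particles at $K=5$ and golden mean density. They reported a transition from a pinned instanton glass to a sliding phonon gas at $\hbar_c\approx2$. Since local tunneling can close the energy gap even in a pinned chain, they identified the transition by the divergence of the spatial correlation length.

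A similar picture was proposed for trapped ions [5], where the quantum Aubry transition has been simulated further [6]. Density matrix renormalization group studies [7,8] also find pinned and sliding regimes, although Ref. [8] could not confirm a critical point and suggested a crossover. Quantum smearing of the hull function was seen numerically [9], and a renormalization analysis points to hierarchical melting by quantum fluctuations [10]. These works do not decide whether the correlation length of the infinite chain is finite at small $\hbar$.

The rigorous results known to us do not decide it either. Arguments of the Lieb-Schultz-Mattis type [11] give states of low energy, which the instanton glass has. Aizenman, Goldstein and Lebowitz [12] showed that bounded number fluctuations in one dimension force translation symmetry to break, which it does in a pinned state.

The path integral of the chain is a tilted two-dimensional random surface, and more is known about such surfaces when the heights are integers. Roughness has been proved at high temperature [13], which corresponds to large $\hbar$, and for a modified solid-on-solid model at low temperature [14]. Sheffield [15] proved it at noninteger slopes for convex nearest-neighbor gradient interactions. His planar argument does not cover real heights in a periodic potential. In three or more dimensions, surfaces of irrational slope can have exponentially decaying correlations [16].

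Here we prove that the correlation length is infinite for all $\hbar>0$. By the criterion of Ref. [4], therefore, $\hbar_c=0$. The idea is to advance the chain by a small mean distance $\delta$ and ask which particles move. Incommensurability limits the total mean displacement in a window of about $1/\delta$ sites to order one. In the classical pinned chain it is carried by isolated jumps. We show that tunneling forces the moving particles into groups of size at least of order $\ln(1/\delta)$. Rapidly decaying correlations cannot support such groups.

Section II gives the model, the results and the cluster representation. Section III bounds the size of the moving groups from both sides. Section IV compares these bounds, and Section V discusses what remains open.

## II. THE QUANTUM FRENKEL-KONTOROVA MODEL

### A. Definitions and main results

Consider $s$ particles on a ring of $r$ substrate periods, so that $x_{i+s}=x_i+2\pi r$, and put $a=2\pi r/s$. In the units of Ref. [4] the Hamiltonian is

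$$
H_\theta=\sum_{i=1}^{s}\left[\frac{P_i^2}{2}+\frac{(x_{i+1}-x_i)^2}{2}-K\cos x_i+\frac{\varepsilon^2}{2}(x_i-ia-\theta)^2\right].\tag{1}
$$

The last term, with $0<\varepsilon\le1$, is the usual symmetry-breaking field. It selects the phase $\theta$ of the chain relative to the substrate and is removed at the end. The ground state is unique, and $\langle\cdot\rangle_\theta$ denotes expectation in it.

Shifting all particles by $2\pi$ is equivalent to $\theta\to\theta+2\pi$, and relabeling them is equivalent to $\theta\to\theta+a$. Hence

$$
\begin{gathered}
\langle x_i\rangle_\theta=h(\theta+ia),\qquad h(\theta+2\pi)=h(\theta)+2\pi,\\
G_\theta(i,j)\equiv\langle x_ix_j\rangle_\theta-\langle x_i\rangle_\theta\langle x_j\rangle_\theta=G_{\theta+ia}(0,j-i).
\end{gathered}\tag{2}
$$

Here $h$ is the quantum hull function. A bar denotes the average over $\theta\in[0,2\pi]$, and we put $G(n)=\overline{G_\theta(0,n)}$. By (2) this includes the average along the chain. The mean positions are subtracted before averaging, so the frozen modulation of a pinned state does not contribute to $G$.

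A thermodynamic limit is any sequence

$$
s\to\infty,\qquad r/s\to\omega,\qquad\varepsilon\to0\tag{3}
$$

along which each $G(n)$ has a limit $G_\infty(n)$, possibly infinite. Convergence can always be arranged by passing to a subsequence. The rates in (3) are arbitrary, so the physical order, with $s\to\infty$ first, is included. The largest surviving increments of the hull function are measured by

$$
J(\delta)=\limsup\ \max_\theta\,[h(\theta+\delta)-h(\theta)],
$$

where the upper limit is taken along (3).

**Theorem.** *Let $\hbar>0$, $K\ge0$, and let $\omega$ be irrational. In every thermodynamic limit the following statements hold.*

*(i) There are no finite $A$ and $l_c$ such that $G_\infty(n)\le Ae^{-n/l_c}$ for all $n\ge1$. If the continued fraction of $\omega$ has bounded entries, as for the golden mean, there is a finite $C$ such that*

$$
\sum_{n>R}G_\infty(n)\ge e^{-C\sqrt R}\qquad\text{for all }R\ge1.\tag{4}
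$$

*(ii) Either $G_\infty(n)=\infty$ for every $n$, or $J(\delta)\to0$ as $\delta\to0$.*

*(iii) For every $\alpha>3$ and $A>0$ there is an $n\ge1$ such that the fraction of phases $\theta$ with $G_\theta(0,n)>An^{-\alpha}$ does not tend to zero.*

By (2), the fraction in (iii) is also the mean fraction of sites $i$ with $G_\theta(i,i+n)>An^{-\alpha}$.

### B. Path integral for two replicas

We combine duplicated variables with the Edwards-Sokal construction [17]. The result is a continuous-time form of cluster swapping [15], and related constructions appear in Ref. [18].

Put $u_i=x_i-ia$. Let $u(\tau)$ and $u'(\tau)$, $\tau\in\mathbb R$, be independent stationary Euclidean paths in the ground states of $H_\theta$ and $H_{\theta+\delta}$, where $0\le\delta\le2\pi$. Set $\psi=u'-u$ and $\sigma=u'+u$. Apart from terms containing only $\sigma$, the joint action is

$$
S=\int d\tau\sum_i\left[\frac{\dot\psi_i^2+(\psi_{i+1}-\psi_i)^2+\varepsilon^2\psi_i^2}{4}-\frac{\varepsilon^2\delta}{2}\psi_i+U_i\right],\tag{5}
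$$

with $U_i=-2K\cos(\sigma_i/2+ia)\cos(\psi_i/2)$. The weight is $e^{-S/\hbar}$, and the kinetic term stands for Wiener measure. The potential $U_i$ is even in $\psi_i$, and $|\partial U_i/\partial\psi_i|\le K$.

The zeros of $\psi_i(\tau)$ divide the time line of site $i$ into *excursions*. Given the paths, we add two kinds of independent Poisson points. With $y_+=\max(y,0)$, they are

- *bonds* between $(i,\tau)$ and $(i+1,\tau)$, at rate $(\psi_i\psi_{i+1})_+/\hbar$;
- *anchors* at $(i,\tau)$, at rate $\varepsilon^2\delta\,(\psi_i)_+/\hbar$.

A *cluster* is a maximal set of excursions connected by bonds. It is *anchored* if it contains an anchor. All clusters are bounded in time. Indeed, with positive probability a unit time interval contains no bond and a zero of every $\psi_i$, and such intervals recur by ergodicity.

The sign-dependent terms of $-S/\hbar$ have the form $\int y\,d\tau/2\hbar$, with $y=\psi_i\psi_{i+1}$ or $y=\varepsilon^2\delta\psi_i$. The Poisson normalization adds $-\int y_+d\tau/\hbar$, which turns each of them into $-\int|y|\,d\tau/2\hbar$. Thus the joint weight of paths and points depends on the signs only through two constraints: bonded excursions have equal signs, and excursions with anchors are positive.

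Under Wiener measure the signs of excursions are independent and symmetric. We apply this in $[-T,T]$, fixing the signs at the two ends, and let $T\to\infty$. It follows that, given $\sigma$, $|\psi|$ and the Poisson points, *anchored clusters are positive and the other clusters have independent symmetric signs.*

Define $D_i(\tau)=\psi_i(\tau)$ on anchored clusters and $D_i(\tau)=0$ elsewhere. Reversing all unanchored signs preserves the distribution and maps $(u,u')$ to $(u'-D,u+D)$. Therefore

$$
D\ge0,\qquad u+D\overset{\rm law}{=}u',\qquad u'-D\overset{\rm law}{=}u.\tag{6}
$$

So $D$ is a random rearrangement that advances the phase of the chain by $\delta$.

We write $E_\theta$ for the expectation in this construction. The symbols $\mathbb E$ and $\mathbb P$ include the average over $\theta$ and are invariant under translations in space and time. An omitted time argument means $\tau=0$.

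A product of signs has conditional mean $0$ or $1$, and the mean is $1$ when all the points are anchored. This gives

$$
E_\theta D_i=m_i\equiv h(\theta+\delta+ia)-h(\theta+ia),\qquad\mathbb ED_i=\delta,\tag{7}
$$

$$
E_\theta D_iD_j\le E_\theta\psi_i\psi_j=\Gamma_{ij}+m_im_j,\tag{8}
$$

$$
\mathbb ED_iD_jD_k\le\mathbb E\psi_i\psi_j\psi_k=\overline{m_i\Gamma_{jk}+m_j\Gamma_{ik}+m_k\Gamma_{ij}+m_im_jm_k},\tag{9}
$$

where $\Gamma_{ij}=G_\theta(i,j)+G_{\theta+\delta}(i,j)$. In (9) the third cumulants of the two replicas enter with opposite signs and cancel in the average over $\theta$.

Equation (7) shows that $h$ is nondecreasing, and (8) at $\delta=0$ shows that $G_\theta\ge0$. By (6), the quantiles of $u_0$ at phase $\theta+\delta$ lie between those of $u_0$ and $u_0+2\pi$ at phase $\theta$. The standard deviations at any two phases therefore differ by at most $2\pi$, and

$$
v\equiv1+\max_\theta G_\theta(0,0)^{1/2}\le1+2\pi+\min_\theta G_\theta(0,0)^{1/2}.\tag{10}
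$$

## III. ELEMENTARY REARRANGEMENTS

We now study the displacement $N_n=D_1+\dots+D_n$ of a window of $n$ sites, for $\delta>0$. Its mean is $\mathbb EN_n=n\delta$. In this section $C$ and $c$ are positive constants that depend only on $K$ and $\hbar$ and may change from line to line.

### A. Sum rules

The density enters through the discrepancy $\Delta_n\ge1$. It is the supremum, over arcs of $\mathbb R/\mathbb Z$, of the absolute difference between the number of points $ir/s$, $1\le i\le n$, in the arc and $n$ times the length of the arc. By Koksma's inequality [19], the sum of a periodic function over these points differs from $n$ times its mean by at most $\Delta_n$ times its total variation.

The function $h(\theta+t)-h(\theta)$ has mean $t$ and variation at most $4\pi$. For $t\ge0$ the sum $M_n(t)=\sum_{i=1}^n[h(\theta+t+ia)-h(\theta+ia)]$ is nonnegative, and hence

$$
\overline{M_n(t)^2}\le nt\,(nt+4\pi\Delta_n).\tag{11}
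$$

Next we use the fact that the responses of an increasing observable telescope, an idea familiar from Aizenman and Wehr [20]. For a functional $F$ of the paths, (6) gives

$$
\sum_{p=0}^{k-1}E_{\theta+p\delta}\,[F(u+D)-F(u)]=\langle F\rangle_{\theta+k\delta}-\langle F\rangle_\theta.\tag{12}
$$

The same identity holds with $F(u')-F(u'-D)$ on the left. We build $F$ from the increasing function $f(x)=x|x|$, which satisfies

$$
f(x+d)-f(x)\ge\tfrac d2\max(d,|x|,|x+d|),\qquad d\ge0.
$$

First take $F=f(X)+f(X+Y)$, where $X=u_i(0)-\langle u_i\rangle_\theta$ and $Y=u_j(\tau)-\langle u_j\rangle_\theta$. Let $k=\lfloor2\pi/\delta\rfloor\ge\pi/\delta$. The right side of (12) is at most $\langle F(u+2\pi)-F(u)\rangle_\theta\le Cv$. On the left,

$$
F(u+D)-F(u)\ge\tfrac12D_i|Y(u)|,\qquad F(u')-F(u'-D)\ge\tfrac12D_i|Y(u')|.
$$

Since $\psi_j(\tau)=Y(u')-Y(u)$, adding the two identities and averaging over $\theta$ gives

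$$
\mathbb E\big[D_i(0)\,(1+|\psi_j(\tau)|)\big]\le Cv\delta\qquad\text{for all }i,j,\tau.\tag{13}
$$

In particular, $\mathbb ED_i^2\le Cv\delta$.

Second, take $F=f\big(\sum_{i=1}^n(u_i-\langle u_i\rangle_\theta)\big)$. Its increments in (12) are at least $N_n^2/2$. Let $V_n\le2n\sum_{j=0}^{n-1}G(j)$ be the variance of $u_1+\dots+u_n$, averaged over $\theta$. Then

$$
\tfrac k2\,\mathbb EN_n^2\le2V_n+\overline{M_n(k\delta)^2}.
$$

Choosing $k=\lceil\sqrt{V_n}/(n\delta)\rceil$ and using (11), we obtain

$$
\mathbb EN_n^2\le Cn\delta\left(\sqrt{V_n}+\Delta_n+n\delta\right).\tag{14}
$$

### B. Tunneling excludes small rearrangements

The main estimate is

$$
\mathbb P(N_\ell>0)\le\frac{Cv\,\delta\ell}{\ln\ell}\qquad\text{for }2\le\ell\le\min(s-2,\varepsilon^{-2}).\tag{15}
$$

It says that a window which moves at all has a mean total displacement of at least $c\,v^{-1}\ln\ell$. The reason is that tunneling can terminate a thin cluster, while anchored clusters rarely enter the window. This is a finite-energy argument in the spirit of Ref. [21]. We prove (15) in four steps, with $I=\{1,\dots,\ell\}$.

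*Step 1: entries are rare.* An *entry* is either an anchor on a site of $I$, or a bond of an anchored cluster that joins $I$ to one of the side sites $0$ and $\ell+1$. Let $\eta$ be the mean number of entries with $|\tau|\le1$.

Anchors contribute at most $Cv\varepsilon^2\delta\ell$ to $\eta$. An added bond belongs to an anchored cluster exactly when one of its ends was already anchored. By the Mecke formula for Poisson points, the mean rate of entries between sites $0$ and $1$ is thus at most $\mathbb E(D_0|\psi_1|+D_1|\psi_0|)/\hbar$. The other side is the same. By (13) and $\varepsilon^2\ell\le1$,

$$
\eta\le Cv\delta.\tag{16}
$$

Every connected component of the set $O=\{\tau:N_\ell(\tau)>0\}$ contains the time of an entry. To see this, follow a cluster from an anchored point of the window until it reaches an anchor or first leaves $I$. By stationarity, the mean number of endpoints of components of $O$ in $[-1,1]$ is therefore at most $2\eta$.

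*Step 2: blocking.* Consider the slab $I\times(-1,1)$, including its bonds to the side sites. We condition on $\sigma$, on all paths and Poisson points outside the slab, and on $\psi$ along the middle line $\tau=0$. The two halves of the slab are then independent.

Let $A^\pm$ be the set of $i\in I$ for which $(i,\pm1)$ is connected to an anchor without entering the slab. These sets are fixed by the conditioning, and $\psi_i(\pm1)=D_i(\pm1)$ on them. Let $\mathcal A$ be the event that $A^+$ or $A^-$ is nonempty.

Call the lower half *blocked* if, within that half, no point $(i,-1)$ with $i\in A^-$ is connected to an anchor, a side site, the middle line, or a point $(j,-1)$ with $j\notin A^-$. Define blocking of the upper half in the same way. Let $\mathcal B$ be the event that both halves are blocked.

Suppose that there is no entry in $[-1,1]$. Then anchored clusters can reach the slab only through $A^\pm$, so $N_\ell(0)>0$ implies $\mathcal A$. If $\mathcal A$ and $\mathcal B$ both occur, then $N_\ell(0)=0$ while $N_\ell(-1)$ or $N_\ell(1)$ is positive. In that case $O$ has an endpoint in $[-1,1]$. Consequently

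$$
\mathbb P(N_\ell>0)\le\mathbb P(\mathcal A)+\eta,\qquad\mathbb P(\mathcal A\cap\mathcal B)\le3\eta.\tag{17}
$$

*Step 3: the cost of blocking.* In the lower half use the time $t=\tau+1\in[0,1]$. Replace all boundary values of $\psi$, on the two horizontal lines and the two sides, by their absolute values. The values on $A^-$ do not change.

The couplings in (5) are ferromagnetic. By the FKG inequality for path measures [22], raising the boundary values raises the paths stochastically. We can therefore couple the two systems so that the new paths lie above the old ones, and so that all positive excursions, the bonds between them and the anchors persist. The replacement can thus only lower the probability of blocking.

Let $y$ and $z$ be the new boundary vectors at $t=0$ and $t=1$. Let $Z(y)$ be the partition function of the half slab. Obtain $\hat y$ from $y$ by reversing the components in $A^-$.

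In a blocked configuration, reverse all clusters of the half slab that meet $A^-$. This preserves the weight and produces a configuration with boundary vector $\hat y$. The map is a bijection, because negative clusters cannot reach anchors or positive boundary values. The blocking probability in the new system is therefore exactly $Z(\hat y)/Z(y)$.

To estimate this ratio, write the action of the half slab as

$$
\int_0^1dt\left[\frac{\dot\psi\cdot\dot\psi+\psi\cdot W\psi}{4}-b\cdot\psi+\sum_{i\in I}U_i\right].
$$

The $\ell\times\ell$ matrix $W$ has $2+\varepsilon^2$ on the diagonal and $-1$ next to it. The components of $b$ equal $\varepsilon^2\delta/2$, with the additions $|\psi_0|/2$ and $|\psi_{\ell+1}|/2$ at the two ends. We differentiate $Z$ in $y_i$ by shifting the paths along

$$
g(t)=\frac{\sinh\big((1-t)\sqrt W\big)}{\sinh\sqrt W}\,e_i ,
$$

where $e_i$ is the $i$th unit vector. Since $\ddot g=Wg$, $g(0)=e_i$ and $g(1)=0$, the quadratic part contributes only boundary terms:

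$$
-\hbar\frac{\partial\ln Z}{\partial y_i}=\frac{z\cdot\dot g(1)-y\cdot\dot g(0)}{2}+\int_0^1dt\;g\cdot\big(\langle U'\rangle-b\big).
$$

Here $U'_j=\partial U_j/\partial\psi_j$, so $|\langle U'_j\rangle|\le K$ for any boundary values.

As functions of $W$, both $g$ and $\dot g$ are analytic in the disk of radius $\pi^2$. The norm of $W$ on absolutely summable vectors is at most $5<\pi^2$. Expanding in powers of $W$ gives $\sum_j(|g_j|+|\dot g_j|)\le C$, uniformly in $t$, $i$ and $\ell$. Thus

$$
\left|\frac{\partial\ln Z}{\partial y_i}\right|\le B_i\equiv C\Big[1+\sum_jw_{ij}(|y_j|+|z_j|)+\int_0^1(|\psi_0|+|\psi_{\ell+1}|)\,dt\Big],
$$

with nonrandom weights $w_{ij}\ge0$ satisfying $\sum_jw_{ij}\le1$.

On the segment from $y$ to $\hat y$, no component exceeds its initial absolute value. Integrating along it gives

$$
Z(\hat y)/Z(y)\ge\exp\Big[-2\sum_{i\in I}D_i(-1)B_i\Big].
$$

The upper half is treated by time reversal. Hence the conditional probability of $\mathcal B$ is at least $e^{-Q}$, where $Q\ge0$ is the sum of the two exponents. Each term of $Q$ is of the form bounded in (13), so

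$$
\mathbb EQ\le Cv\delta\ell.\tag{18}
$$

*Step 4: conclusion.* Put $q=\mathbb P(\mathcal A)$, which we may assume positive. Jensen's inequality conditional on $\mathcal A$, together with (16)–(18), gives

$$
q\,e^{-Cv\delta\ell/q}\le\mathbb P(\mathcal A\cap\mathcal B)\le Cv\delta.
$$

With $\rho=Cv\delta\ell/q$ this reads $\ell\le\rho e^{\rho}\le e^{2\rho}$. So $q\le Cv\delta\ell/\ln\ell$, and (15) follows from (16) and (17).

## IV. ABSENCE OF A FINITE CORRELATION LENGTH

We first treat the case $G_\infty(0)=\infty$. Using the harmonic ground state as a trial state gives $\overline{\langle(u_1-u_0)^2\rangle_\theta}\le\sqrt5\,\hbar+4K$. Hence $G(0)-G(n)\le Cn^2$, and every $G_\infty(n)$ is infinite. By (10) the variance diverges uniformly in $\theta$, so $G_\theta(0,1)$ diverges in measure. All three parts of the theorem then hold.

From now on $G_\infty(0)$ is finite, so $v$ is bounded by (10). Constants may depend on this bound and on $\omega$.

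At fixed $n$, the discrepancy of $r/s$ tends to that of $\omega$. For irrational $\omega$ we use three standard facts [19]:

- $\Delta_n=o(n)$;
- $\Delta_\ell$ is bounded when $\ell$ runs over the denominators of the convergents of $\omega$;
- $\Delta_n=O(\ln n)$ if the continued fraction has bounded entries.

### A. Spatial correlation length

Take integers $1\le R<\ell$ and put $\delta=2\pi/\ell$. The Cauchy-Schwarz inequality and (15) give

$$
\mathbb EN_\ell^2\ge\frac{(2\pi)^2}{\mathbb P(N_\ell>0)}\ge c\ln\ell.
$$

For an upper bound we split $\sum_{i,j}\mathbb ED_iD_j$ according to the distance $|i-j|$. By translation invariance and (14), the pairs with $|i-j|\le R$ contribute at most

$$
\ell\sum_{|n|\le R}\mathbb ED_0D_n\le\frac\ell R\,\mathbb EN_{2R}^2\le C\big(\sqrt{V_{2R}}+\Delta_{2R}\big).
$$

By (8) and (11), the other pairs contribute at most $4\ell\sum_{n=R+1}^{\ell}G(n)+C\Delta_\ell$.

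Let $\chi=\sum_{n\ge0}G_\infty(n)$. If $\chi$ is infinite, part (i) is immediate. Otherwise we take the limit (3) at fixed $R$ and $\ell$ and obtain

$$
\ln\ell\le C\Big[\sqrt{\chi R}+\Delta_{2R}+\Delta_\ell+\ell\sum_{n>R}G_\infty(n)\Big].\tag{19}
$$

Suppose that $G_\infty(n)\le Ae^{-n/l_c}$. Let $\ell\to\infty$ through the denominators of $\omega$, with $R=\lceil l_c\ln\ell\rceil$. The first two terms in the bracket are $o(\ln\ell)$ and the last two are bounded. This contradicts (19), so the correlation length is infinite.

If the continued fraction has bounded entries, successive denominators have bounded ratios. For a large constant $C_1$, choose a denominator $\ell>R$ with $C_1\sqrt R\le\ln\ell\le C_1\sqrt R+C$. The first three terms then account for at most half of the left side of (19). It follows that $\sum_{n>R}G_\infty(n)\ge c/\ell$, which proves (4) and completes part (i).

For rational $\omega$ the discrepancy grows linearly, and (19) places no such restriction on the correlations. The argument therefore allows commensurate pinning.

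### B. Hull function

Let $\ell$ be a large denominator of $\omega$, and put $\delta=2\pi(\Delta_\ell+2)/\ell\le C/\ell$. Let $J_*$ be the largest increment of $h$ over an interval of length $2\pi/\ell$.

Every arc of length $2\pi(\Delta_\ell+1)/\ell$ contains a point $\theta+ia$ with $1\le i\le\ell$. For each $\theta$, some interval $[\theta+ia,\theta+ia+\delta]$ therefore covers the maximizing interval modulo $2\pi$. For this $i$ we have $E_\theta D_i\ge J_*$. Applying Cauchy-Schwarz first at fixed $\theta$ and then to the average over $\theta$, and using (13) and (15), we find

$$
J_*^2\le\ell\;\mathbb ED_0^2\;\mathbb P(N_\ell>0)\le\frac{C}{\ln\ell}.
$$

Hence $J(2\pi/\ell)\le C/\sqrt{\ln\ell}$. Since $J$ is nondecreasing, part (ii) follows.

### C. Power-law bound

Suppose that part (iii) fails for some $A$ and $\alpha>3$. Then for each $n\ge1$ we have $G_\theta(0,n)\le An^{-\alpha}$ outside a set of phases of vanishing measure. On that set $G_\theta\le v^2$. For distinct $i,j,k$, Eq. (9) therefore gives, along the sequence (3),

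$$
\limsup\frac{\mathbb ED_iD_jD_k}{\delta}\le2A\left(|i-j|^{-\alpha}+|j-k|^{-\alpha}+|i-k|^{-\alpha}\right)+J(\delta)^2.\tag{20}
$$

By part (ii) the last term vanishes as $\delta\to0$. So a rearrangement rarely has three well separated parts. We show that it then cannot be as large as (15) requires.

Define

$$
\phi(n)=\liminf_{\delta\to0}\ \liminf\ \frac{\mathbb E\min(N_n,1)}{n\delta},
$$

with the inner limit taken along (3). For $n\ge2$,

$$
\frac cn\le\phi(n)\le\frac C{\ln n}.\tag{21}
$$

The upper bound follows from (15). The lower bound follows from (13) and the Cauchy-Schwarz inequality $\delta^2\le\mathbb E\min(D_1,1)\;\mathbb E[D_1\max(D_1,1)]$.

Fix a small $\zeta>0$. In a window of $L$ sites, place blocks of $n$ sites separated by gaps of $\lceil\zeta n\rceil$ sites. If $n$ and $L/n$ are large, there is room for at least $L/[(1+2\zeta)n]$ blocks. For each block $p$, let $y_p$ be the minimum of $1$ and the sum of $D_i$ over the block. Put $Y=\sum_py_p$, and let $T$ be the sum of $y_py_{p'}y_{p''}$ over ordered triples of distinct blocks.

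Since $y_p\le1$, we have $T\ge Y(Y-1)(Y-2)$ when $Y\ge2$. Also $Y\le N_L$. Considering $Y\le2+\zeta$ and $Y>2+\zeta$ separately gives

$$
Y\le(2+\zeta)\min(N_L,1)+T/\zeta.
$$

Sites in distinct blocks are more than $\zeta n$ apart. Summing (20) gives $\limsup\mathbb ET/\delta\le C'L^2n^{1-\alpha}+L^3J(\delta)^2$, where $C'$ depends on $A$, $\alpha$ and $\zeta$. Taking expectations, dividing by $L\delta$ and passing to the limits, we get

$$
\frac{\phi(n)}{1+2\zeta}\le(2+\zeta)\,\phi(L)+\frac{C'}{\zeta}Ln^{1-\alpha}.\tag{22}
$$

Choose $\lambda$ with $2<\lambda<\alpha-1$, and then $\zeta$ with $(1+2\zeta)(2+\zeta)<\lambda$. By (22) there is a $c'>0$ such that, for large $n$ and $L/n$,

$$
\phi(n)\ge\gamma\quad\text{and}\quad L\le c'\gamma\,n^{\alpha-1}\qquad\Longrightarrow\qquad\phi(L)\ge\gamma/\lambda.\tag{23}
$$

Start from a large $n_0$. With $c$ from (21), set

$$
\gamma_k=c\lambda^{-k}/n_0,\qquad n_{k+1}=\lfloor c'\gamma_kn_k^{\alpha-1}\rfloor.
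$$

The numbers $t_k=\ln n_k-(\ln n_0)/(\alpha-2)$ satisfy

$$
t_{k+1}\ge(\alpha-1)t_k-C''(k+1),\qquad t_0=\frac{\alpha-3}{\alpha-2}\ln n_0,
$$

with $C''$ independent of $n_0$. For large $n_0$ this gives $t_k\ge(\alpha-1)^kt_0/2$ for all $k$. It also makes every $n_k$ and $n_{k+1}/n_k$ large enough for (23).

Induction now yields $\phi(n_k)\ge\gamma_k$. Hence

$$
\phi(n_k)\ln n_k\ge\frac{c\,t_0}{2n_0}\left(\frac{\alpha-1}{\lambda}\right)^k\to\infty.
$$

This contradicts (21). Part (iii) follows, and the theorem is proved.

## V. CONCLUSIONS

The infinite correlation length that Ref. [4] found numerically for $\hbar\gtrsim2$, at one substrate amplitude and one density, holds for all $\hbar>0$, all $K$ and all irrational densities. An instanton glass with exponentially decaying spatial correlations is therefore not a phase of the infinite chain in the limit (3). The proof uses only the periodicity of the substrate and the bound on its force, so it applies to any smooth periodic potential.

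The theorem does not conflict with the data of Ref. [4], which concern finite chains with fixed ends and Euclidean times of at most 320. A heuristic estimate suggests why such chains look pinned. The tunneling amplitude is of order $e^{-S_0/\hbar}$, where $S_0$ is the instanton action, while the interaction between instantons decays exponentially with distance. Collective motion should then set in at lengths of order $1/\hbar$ and times of order $e^{S_0/\hbar}$. These times soon exceed the range of a simulation as $\hbar$ decreases.

Our result stops short of a full description of the ground state. We expect a sliding Luttinger liquid with divergent displacement variance at every $\hbar>0$, but we have proved neither that divergence nor a linear phonon dispersion. The bounds in (i) and (iii) are presumably far from sharp. They do not exclude a transition near $\hbar=2$ between two phases that both have infinite correlation length. Finally, we select the ground state with a vanishing external field, and an extension to fixed ends would need a separate argument.
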